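\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cC{\mathcal{C}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Strong solutions via Euler's approximations]
{Strong solutions of It\^o equations via Euler's approximations.
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\"ongy and Krylov proved that, under pathwise uniqueness, Euler's
approximations of an It\^o equation in a domain converge in probability
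to a strong solution. The drift may be merely measurable if the
diffusion coefficient is nondegenerate and H\"older continuous. We give
a short proof of this theorem and of its companion on tamed
approximations for locally unbounded drifts. The density estimate behind
both is obtained by freezing the diffusion coefficient at the times
$t-2^{-j}h$ and comparing two Gaussian laws for each $j$. No commutator
estimate, parametrix, change of measure or exponential moment is used.
\end{abstract}

\maketitle

\section{Introduction}

Two equations show the kind of coefficients we have in mind. The first is
\begin{equation}\label{ex1}
dx(t)=\big[1/x(t)+\one_{G}(x(t))\big]\,dt+dw(t),\quad x(0)=1,
\end{equation}
in $(0,\infty)$, where $G$ is an arbitrary Borel set. Its drift blows up
at the boundary and may be discontinuous everywhere. The second is
\begin{equation}\label{ex2}
dx(t)=|x(t)|^{-1/3}\one_{0<|x(t)|<1}\,dt
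+\big(2+|x(t)|^{1/2}\wedge1\big)\,dw(t),\quad x(0)=0.
\end{equation}
It has the pathwise uniqueness property by \cite{YW}, since in natural
scale the drift disappears and the diffusion coefficient is still
H\"older continuous with exponent $1/2$. In both cases Euler's
approximations with step $1/n$ converge in probability to a strong
solution, provided that in \eqref{ex2} the drift is cut off at the level
$n^{1/4}$. For \eqref{ex1} this follows from Theorem \ref{main} below
with $V(x)=1+x^2+x^{-1/2}$, and for \eqref{ex2} from Theorem \ref{tamed}
with $p=5/2$, $q=4$.

Results of this kind are due to Gy\"ongy and Krylov \cite{GK96,GK21}. The
main results of \cite{GK21} are Theorem 2.8, on measurable drifts in a
domain, and Theorem 2.11, on tamed approximations. Our purpose is to
prove both, in full generality, by a simpler argument. Theorem 2.4 of
\cite{GK21}, on continuous coefficients, is obtained along the way.

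The difficulty is in passing to the limit inside a measurable drift. For
this one needs a bound
\begin{equation}\label{goal}
E|f(x_n(t))|\le N t^{-d/(2p)}\|f\|_{p},\qquad p>d/\alpha,
\end{equation}
uniform in the partition, where $x_n$ is the approximation and $\alpha$
is the H\"older exponent of the diffusion coefficient. In \cite{GK21} it
is derived, for zero drift, from a Duhamel formula for the adjoints of
frozen transition operators and a commutator estimate for their second
derivatives (Lemma 4.1 there, which corrects \cite{GK96}). The drift is
then restored by Girsanov's theorem. For unbounded drifts this takes a
further estimate of exponential moments.

Other routes are known for equal steps. Lemaire and Menozzi \cite{LM}
obtain Gaussian bounds from a discrete parametrix expansion. Zhang
\cite{Zh} deduces a time-integrated substitute for \eqref{goal}, with no
continuity of the diffusion coefficient, from Krylov's estimate for It\^o
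processes. Under additional smoothness of that coefficient, rates of
convergence are proved in \cite{DGL} and \cite{LL}.

We derive \eqref{goal} from the following elementary fact.

\begin{lemma}\label{gauss}
Let $p\in(1,\infty)$, $\nu=d/(2p)$, $f\in C_0^\infty(\bR^d)$, and let
$F(m,Q)$ be the integral of $f$ against the Gaussian law with mean $m$
and covariance matrix $Q$. If $Q,Q'\ge hI$ with $h>0$, then
\begin{gather*}
|F(m,Q)|\le Nh^{-\nu}\|f\|_p,\\
|F(m',Q')-F(m,Q)|\le
Nh^{-\nu}\big(h^{-1/2}|m'-m|+h^{-1}|Q'-Q|\big)\|f\|_p,
\end{gather*}
where $N=N(d,p)$.
\end{lemma}

\begin{proof}
Let $\varphi_h$ be the centered Gaussian density with covariance $hI$.
The function $F(\cdot,Q)$ is the convolution of $f*\varphi_h$ with a
probability measure. Hence, for $j=0,1,2$,
$$
|D^j_mF(m,Q)|\le\|f\|_p\|D^j\varphi_h\|_{p/(p-1)}=Nh^{-\nu-j/2}\|f\|_p.
$$
Along the segment from $(m,Q)$ to $(m',Q')$ the covariance remains
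$\ge hI$, and the derivative of $F$ is
$(m'-m)^iD_iF+\frac12(Q'-Q)^{ij}D_{ij}F$, as the Fourier transform shows.
It remains to integrate along the segment.
\end{proof}

The lemma is used as follows. Drop the drift and freeze the diffusion
coefficient after time $t-u$, and call the resulting value at time $t$
$Y_u$. Given the past up to time $t-u/2$, \emph{both} $Y_u$ and $Y_{u/2}$
are Gaussian, with covariances of order $u$. Their means differ by about
$u^{(1+\alpha)/2}$ and their covariances by about $u^{1+\alpha/2}$. So
$Ef(Y_u)-Ef(Y_{u/2})$ is of order $u^{\alpha/2-d/(2p)}\|f\|_p$, and this
is summable over dyadic $u$ precisely when $p>d/\alpha$. The drift only
shifts the mean, so that a bound on its first moment is all we need.

The variables $Y_u$ come from Fournier and Printems \cite{FP}. Their
method was developed by Debussche and Romito \cite{DR}, Bally and
Caramellino \cite{BC}, and Romito \cite{Ro}, who also treats drifts in
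$L_p$. These works compare $Y_u$ with the process itself on regular test
functions, and then recover a density through Fourier analysis, Besov
spaces or an interpolation inequality. Comparing $Y_u$ with $Y_{u/2}$
makes that last step unnecessary. The dyadic summation is in the spirit
of sewing arguments \cite{Le}. For unbounded drifts we close the estimate
by bounding its best constant in terms of itself. This familiar device is
used for another purpose in \cite[Theorem 4.2(b)]{GK21}, and the choice
of test functions in the same space as the drift is emphasized, for
additive noise, by Jourdain and Menozzi \cite{JM}.

From \cite{GK96} we keep the idea, rooted in \cite{YW}, of proving the
Cauchy property by looking at pairs of approximations. We shorten the
compactness argument by applying the Lyapunov function to the
approximations themselves, as is common in numerical analysis (see, e.g.,
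\cite{HJ}). This removes one of the two passages to the limit made in
\cite{GK21}. No lemma of \cite{GK96,GK21} is assumed. Their supremum
bound for densities and their exponential estimate are not needed, and we
do not reprove them.

Section \ref{s2} contains the statements. Section \ref{s3} gives the
compactness argument, which settles the case of continuous coefficients.
The density estimate is proved in Section \ref{s4}, and the two main
theorems are deduced in Sections \ref{s5} and \ref{s6}.

\section{Formulation of the results}\label{s2}

Let $(\Omega,\cF,P,(\cF_t))$ be a stochastic basis with the usual
conditions, carrying a $d_1$-dimensional Wiener process $w$ and an
$\cF_0$-measurable random vector $\xi$. Let $D\subset\bR^d$ be a domain,
and let $b$ and $\sigma$ be Borel functions on $\bR_+\times D$ with values
in $\bR^d$ and $\bR^{d\times d_1}$, extended by zero for $x\notin D$. The
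equation is
\begin{equation}\label{sde}
dx(t)=b(t,x(t))\,dt+\sigma(t,x(t))\,dw(t),\quad x(0)=\xi.
\end{equation}

\begin{definition}
A solution of \eqref{sde} is a continuous adapted process that stays in
$D$ and satisfies \eqref{sde}. Pathwise uniqueness holds if \eqref{sde}
has at most one solution on every stochastic basis and for every initial
value and Wiener process with the same joint law as $(\xi,w)$.
\end{definition}

For each $n$ take a partition $0=t^n_0<t^n_1<\dots$ with
$t_i^n\to\infty$ as $i\to\infty$, and put $\kappa_n(t)=t^n_i$ on
$[t^n_i,t^n_{i+1})$. We assume that the mesh tends to zero:
$$
d_n(T):=\sup_{t\le T}(t-\kappa_n(t))\to0\quad\text{for every }T>0.
$$
We consider the approximations
\begin{equation}\label{euler}
dx_n(t)=b_n(t,y_n(t))\,dt+\sigma(t,y_n(t))\,dw(t),\quad x_n(0)=\xi,
\quad y_n(t):=x_n(\kappa_n(t)).
\end{equation}
Except in Theorem \ref{tamed}, $b_n=b$, and these are Euler's
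approximations. Matrices carry the Hilbert--Schmidt norm, and $N$ denotes
constants that may change from line to line.

In the following conditions $M,M_1,M_2,\dots$ are strictly positive
locally integrable functions on $\bR_+$.

\smallskip
(i) $D$ is the union of an increasing sequence of bounded domains $D_k$
with $\bar D_k\subset D$, and $|b(t,x)|\le M_k(t)$,
$|\sigma(t,x)|^2\le M_k(t)$ for $t\le k$, $x\in D_k$.

(ii) There is a nonnegative $V\in C^{1,2}(\bR_+\times D)$ such that
$$
LV:=\partial_tV+b^iD_iV+\tfrac12(\sigma\sigma^*)^{ij}D_{ij}V\le M(t)V
\quad\text{on }\bR_+\times D,
$$
and $V_k(T):=\inf\{V(t,x):t\le T,\ x\in\partial D_k\}\to\infty$ as
$k\to\infty$, for every $T$.

(iii) $\xi\in D$ almost surely.

\begin{theorem}[{\cite[Theorem 2.4]{GK21}}]\label{cont}
Assume {\rm(i)--(iii)} and pathwise uniqueness, and let $b$ and $\sigma$
be continuous in $x\in D$. Then $x_n$ converges in probability, uniformly
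on bounded time intervals, to a process $x$ which is the unique solution
of \eqref{sde}. Moreover, $x(t)$ is measurable with respect to the
completion of the $\sigma$-field generated by $\xi$ and $w(s)$, $s\le t$.
\end{theorem}

The main theorem replaces the continuity of $b$ by two conditions on
$\sigma$.

\smallskip
(iv) The $D_k$ are convex, and there are $\varepsilon_k>0$ such that
$\sigma\sigma^*(t,x)\ge\varepsilon_kM_k(t)I$ for $t\le k$, $x\in D_k$.

(v) There is $\alpha\in(0,1]$ such that
$|\sigma(t,x)-\sigma(t,y)|^2\le M_k(t)|x-y|^{2\alpha}$ for $t\le k$ and
$x,y\in D_k$.

\begin{theorem}[{\cite[Theorem 2.8]{GK21}}]\label{main}
Assume {\rm(i)--(v)}. If $\alpha<1$, assume also pathwise uniqueness.
Then the conclusions of Theorem \ref{cont} hold.
\end{theorem}

As in \cite{GK21}, pathwise uniqueness for $\alpha=1$ is taken from
Veretennikov \cite{Ve}. We use his theorem in the form recalled in the
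introduction of \cite{GK21}: \emph{if $D=\bR^d$, $b$ and $\sigma$ are
bounded and Borel, $\sigma\sigma^*$ is uniformly positive definite, and
$\sigma$ is Lipschitz in $x$ uniformly in $t$, then \eqref{sde} has a
strong solution and pathwise uniqueness holds.} This is needed only in
the last paragraph of Section \ref{s5}. Everywhere else we rely on
textbook stochastic calculus and weak convergence.

We turn to locally unbounded drifts. Let $\|\cdot\|_p$ be the norm of
$L_p(\bR^d)$, let $\|\cdot\|_\infty$ be the supremum over all of $\bR^d$,
and put $\|g\|_{p,q,T}^q=\int_0^T\|g(t,\cdot)\|_p^q\,dt$.

\begin{assumption}\label{ass}
We have $D=\bR^d$, the $b_n$ are Borel, and for every $T>0$ there are
$\varepsilon,K>0$, $\alpha\in(0,1]$ and $p,q\in(1,\infty)$ with the
following properties.

(1) For $t\le T$ and $x,y\in\bR^d$,
\begin{equation}\label{ell}
\varepsilon I\le\sigma\sigma^*(t,x)\le KI,\qquad
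|\sigma(t,x)-\sigma(t,y)|\le K|x-y|^\alpha.
\end{equation}

(2) $p>d/\alpha$, $d/p+2/q<1$, $\|b\|_{p,q,T}<\infty$, and
$\|b_n-b\|_{p,q,T}\to0$.

(3) $\sup_n d_n(T)^{1/2-1/q}\|b_n\|_{\infty,q,T}<\infty$.
\end{assumption}

\begin{theorem}\label{tamed}
Under Assumption \ref{ass} and pathwise uniqueness, the conclusions of
Theorem \ref{cont} hold for the tamed approximations \eqref{euler}.
\end{theorem}

\begin{remark}
Two conventions that are implicit in \cite{GK21} have been made explicit.
We require $\bar D_k\subset D$, without which $V_k(T)$ is undefined, and
the step that straddles $T$ is counted in the mesh.

Theorem \ref{tamed} contains \cite[Theorem 2.11]{GK21}. There the norms
have exponents $2p',2q'$, with $p'>d/\alpha$ and $d/p'+2/q'<2$, and (3)
is imposed with a power $\gamma/2<(q'-1)/(2q')$ of the mesh. These
conditions on $[0,T+1]$ give ours on $[0,T]$ with $p=2p'$, $q=2q'$. The
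further requirement in \cite{GK21} that all steps be comparable is not
needed, and $p>2d/\alpha$ is relaxed to $p>d/\alpha$. For equal steps,
the result is quoted with our exponents in \cite[Section 2]{LL}.
\end{remark}

\section{Proof of Theorem \ref{cont}}\label{s3}

Let $\cC=C(\bR_+,\bR^d)$, with the topology of locally uniform
convergence. We begin with a version of Skorokhod's lemma on stochastic
integrals. Its proof by smoothing in time is standard; cf.\
\cite[Lemma 2.1]{DGT}.

\begin{lemma}\label{int}
Let $w_n$ and $w$ be Wiener processes on one probability space, each with
its own filtration, and let $H_n$ and $H$ be progressively measurable for
the respective filtrations, with paths in $L_2(0,T)$. If $w_n\to w$ in
$C([0,T])$ and $H_n\to H$ in $L_2(0,T)$, both in probability, then
$\int_0^\cdot H_n\,dw_n\to\int_0^\cdot H\,dw$ in $C([0,T])$ in
probability.
\end{lemma}

\begin{proof}
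Put $H^\delta(t)=\delta^{-1}\int_{(t-\delta)_+}^tH(s)\,ds$. Then
\begin{equation}\label{parts}
\int_0^tH^\delta\,dw=H^\delta(t)w(t)-\int_0^t\dot H^\delta(s)w(s)\,ds,
\end{equation}
and the right side defines a continuous map of
$(H,w)\in L_2\times C$ into $C$. So the assertion holds for $H_n^\delta$
and $H^\delta$. In the norm of $L_2(0,T)$ we have $\|H-H^\delta\|\to0$ as
$\delta\downarrow0$, and
$\|H_n-H_n^\delta\|\le2\|H_n-H\|+\|H-H^\delta\|$. Now let $n\to\infty$
and then $\delta\downarrow0$, using for $G=H_n-H_n^\delta$ and
$G=H-H^\delta$, with the respective Wiener processes, the inequality
$$
P\Big(\sup_{t\le T}\Big|\int_0^tG\,dw\Big|\ge a\Big)
\le P(\|G\|^2\ge c)+c/a^2,\qquad a,c>0.\qedhere
$$
\end{proof}

Formula \eqref{parts} also shows that a stochastic integral is a limit in
probability of Borel functions of $(H,w)$. Equation \eqref{euler}
therefore carries over to any pair with the same law as $(x_n,w)$.

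All three theorems are proved by checking tightness and the following
property.

\smallskip
(P) Suppose that, along a subsequence, processes $\tilde x_n$ with the
laws of $x_n$ converge almost surely in $\cC$ to a process $\tilde x$, and
put $\tilde y_n=\tilde x_n\circ\kappa_n$. Then $\tilde x$ stays in $D$
almost surely and, for every $T$, in probability
$$
\int_0^T|b_n(t,\tilde y_n(t))-b(t,\tilde x(t))|\,dt\to0,\qquad
\int_0^T|\sigma(t,\tilde y_n(t))-\sigma(t,\tilde x(t))|^2\,dt\to0.
$$

\begin{proposition}\label{scheme}
If $\{x_n\}$ is tight in $\cC$, and {\rm(P)} and pathwise uniqueness
hold, then the conclusions of Theorem \ref{cont} hold.
\end{proposition}

\begin{proof}
Let $\rho\le1$ be a complete metric for $\cC$. Suppose that $x_n$ is not
a Cauchy sequence in probability. Then
$\inf_jE\rho(x_{l_j},x_{m_j})>0$ for some $l_j,m_j\uparrow\infty$. By the
theorems of Prokhorov and Skorokhod, after passing to a subsequence we
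find triples $(\tilde x_{l_j},\hat x_{m_j},\tilde w_j)$ with the laws of
$(x_{l_j},x_{m_j},w)$ that converge almost surely to some
$(\tilde x,\hat x,\tilde w)$.

In each triple the increments of the last component after time $t$ are
independent of the whole triple up to time $t$, and independence is
preserved in the limit. So $\tilde w_j$ and $\tilde w$ are Wiener
processes for the filtrations generated by their triples. By (P) and
Lemma \ref{int} we can pass to the limit in the equations for
$\tilde x_{l_j}$ and $\hat x_{m_j}$. Thus $\tilde x$ and $\hat x$ solve
\eqref{sde} with the same Wiener process and the same initial value, and
these have the joint law of $w$ and $\xi$. Hence $\tilde x=\hat x$ and
$E\rho(x_{l_j},x_{m_j})\to0$, a contradiction.

Therefore $x_n$ converges in probability to some $x$, and $x(t)$ inherits
the stated measurability from $x_n(t)$. Applying (P) and Lemma \ref{int}
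to an almost surely convergent subsequence, we see that $x$ solves
\eqref{sde}.
\end{proof}

The next lemma requires no continuity of the coefficients.

\begin{lemma}\label{lyap}
Under {\rm(i)--(iii)} Euler's approximations are tight in $\cC$, and every
weak limit point is concentrated on paths that stay in $D$.
\end{lemma}

\begin{proof}
Fix $T$ and $k\ge T$, and let $\tau=\tau_n^k$ be the first exit time of
$x_n$ from $D_k$. For $t<\tau$ both $x_n(t)$ and $y_n(t)$ are in $D_k$.
By (i),
\begin{equation}\label{kolm}
E|x_n(t\wedge\tau)-x_n(s\wedge\tau)|^4\le N\Big(\int_s^tM_k(r)\,dr\Big)^2,
\qquad s\le t\le T,
\end{equation}
with $N$ independent of $n$. By Kolmogorov's criterion, in the time scale
$\int_0^tM_k$, the stopped processes are tight in $C([0,T])$.

For $t<T\wedge\tau$ the drift of $V(t,x_n(t))$ is
$$
\partial_tV(t,x_n)+b^i(t,y_n)D_iV(t,x_n)
+\tfrac12(\sigma\sigma^*)^{ij}(t,y_n)D_{ij}V(t,x_n).
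$$
Replacing $x_n$ by $y_n$ turns this into $LV(t,y_n)\le M(t)V(t,y_n)$.
Hence the drift is at most $M(t)V(t,x_n(t))+R_n(t)$, where
$$
R_n(t)=N\big(1+M(t)+M_k(t)\big)\,\omega(|x_n(t)-y_n(t)|)
$$
and $\omega$ is a bounded modulus of continuity for $V$, $\partial_tV$,
$DV$, $D^2V$ on the compact set $[0,T]\times\bar D_k$. By \eqref{kolm} and
dominated convergence, $E\int_0^{T\wedge\tau}R_n\,dt\to0$ as
$n\to\infty$. It\^o's formula for $V(t,x_n(t))\exp(-\int_0^tM)$, on the
event $A=\{\xi\in D_k,\ V(0,\xi)\le c\}\in\cF_0$, gives
$$
e^{-\int_0^TM}\,V_k(T)\,P(A\cap\{\tau\le T\})
\le c+E\int_0^{T\wedge\tau}R_n\,dt.
$$
Letting $n\to\infty$, then $k\to\infty$, then $c\to\infty$, we obtain
$$
\lim_{k\to\infty}\limsup_{n\to\infty}P(\tau_n^k\le T)=0.
$$
Together with the tightness of the stopped processes this gives the first
assertion. It gives the second as well, because the paths that stay in
$\bar D_k\subset D$ up to time $T$ form a closed set.
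\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
It remains to check (P). By Lemma \ref{lyap}, $\tilde x$ stays in $D$. So
for almost every outcome there is $k\ge T$ such that $\tilde x$ and, for
large $n$, $\tilde y_n$ stay in $D_k$ on $[0,T]$. Also
$\tilde y_n(t)\to\tilde x(t)$. By (i) and dominated convergence, each of
the two integrals in (P) tends to zero almost surely as soon as the
coefficient in it is continuous in $x$.
\end{proof}

\section{An estimate of densities}\label{s4}

In this section $\sigma$ satisfies \eqref{ell} on $[0,t]\times\bR^d$,
$\kappa$ is any Borel function with $0\le\kappa(r)\le r$, $\beta$ is any
progressively measurable process with integrable paths, and $x$ is a
continuous adapted process with
$$
dx(r)=\beta(r)\,dr+\sigma(r,x(\kappa(r)))\,dw(r).
$$

\begin{theorem}\label{dens}
Let $d/\alpha<p<\infty$, $\nu=d/(2p)$, $\mu>\nu$ and $0<h\le t\wedge1$.
Suppose that
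\begin{equation}\label{drift}
E\int_{t-u}^t|\beta(r)|\,dr\le Bu^{1/2+\mu}\quad\text{for }0<u\le h.
\end{equation}
Then for all Borel $f$
\begin{equation}\label{est}
E|f(x(t))|\le N\big(h^{-\nu}+Bh^{\mu-\nu}\big)\|f\|_p,
\end{equation}
where $N$ depends only on $d,d_1,p,\mu,\alpha,\varepsilon,K$.
\end{theorem}

\begin{proof}
By duality it is enough to bound $|Ef(x(t))|$ for
$f\in C_0^\infty(\bR^d)$, since the law of $x(t)$ then has a density with
the corresponding bound in $L_{p/(p-1)}$. For $0\le u\le h$ and $r\le t$
put
$$
\sigma_u(r)=\sigma\big(r,x(\kappa(r)\wedge(t-u))\big),\qquad
Y_u=x(t-u)+\int_{t-u}^t\sigma_u(r)\,dw(r).
$$
Thus $\sigma_0$ is the diffusion coefficient of $x$, and $\sigma_u$ is
$\cF_{t-u}$-measurable. Given $\cF_{t-h}$, the vector $Y_h$ is Gaussian
with covariance $\ge\varepsilon hI$, so that
$|Ef(Y_h)|\le Nh^{-\nu}\|f\|_p$ by Lemma \ref{gauss}. Also $Y_u\to x(t)$
in probability as $u\downarrow0$, because $\sigma$ is bounded. We claim
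that
\begin{equation}\label{step}
|Ef(Y_{u/2})-Ef(Y_u)|\le N\big(u^{\alpha/2-\nu}+Bu^{\mu-\nu}\big)\|f\|_p,
\qquad0<u\le h.
\end{equation}
Both exponents are positive and $h\le1$, so summing over $u=2^{-j}h$,
$j\ge0$, gives \eqref{est}.

To prove \eqref{step}, put $s=t-u$, $s'=t-u/2$ and
$\Delta=\sup_{s\le r\le t}|x(r)-x(s)|$. For $0\le v\le u$ the times
$\kappa(r)\wedge(t-v)$ and $\kappa(r)\wedge s$ either coincide, or the
second is $s$ and the first lies in $[s,t]$. Hence
\begin{equation}\label{osc}
|\sigma_v(r)-\sigma_u(r)|\le K\Delta^\alpha.
\end{equation}
By \eqref{drift} and Doob's inequality, $E\Delta\le Nu^{1/2}(1+Bu^\mu)$.
Since $\alpha\le1$ and $u\le1$, Jensen's inequality yields
\begin{equation}\label{delta}
E\Delta^\alpha\le N(u^{\alpha/2}+Bu^\mu).
\end{equation}

Given $\cF_{s'}$, the vectors $Y_u$ and $Y_{u/2}$ are Gaussian, with means
$m,m'$ and covariances $Q,Q'\ge(\varepsilon u/2)I$, where
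$$
m'-m=\int_s^{s'}\beta\,dr+\int_s^{s'}(\sigma_0-\sigma_u)\,dw,\qquad
Q'-Q=\int_{s'}^t(\sigma_{u/2}\sigma_{u/2}^*-\sigma_u\sigma_u^*)\,dr.
$$
By \eqref{drift}, \eqref{osc} and the Burkholder--Davis--Gundy inequality
for first moments,
$$
E|m'-m|\le Bu^{1/2+\mu}+Nu^{1/2}E\Delta^\alpha,\qquad
E|Q'-Q|\le NuE\Delta^\alpha.
$$
Lemma \ref{gauss}, applied conditionally on $\cF_{s'}$, now bounds the
left side of \eqref{step} by $Nu^{-\nu}(Bu^\mu+E\Delta^\alpha)\|f\|_p$.
In view of \eqref{delta}, this proves \eqref{step}.
\end{proof}

Taking $\mu=1/2$, $B=1$ and $h=t\wedge1$, we get the following. For
$\beta=0$ it is \cite[Theorem 4.2(a)]{GK21}.

\begin{corollary}\label{bdd}
If $|\beta|\le1$ and $d/\alpha<p<\infty$, then
$E|f(x(t))|\le N(t\wedge1)^{-d/(2p)}\|f\|_p$ for all Borel $f$, where $N$
depends only on $d,d_1,p,\alpha,\varepsilon,K$.
\end{corollary}

Such bounds serve as a substitute for continuity, through the following
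standard fact.

\begin{lemma}\label{lim}
Let $Z_n\to Z$ almost surely in $\bR^d$, and let $A_n\subset A$ be events
with $\one_{A_n}\to\one_A$ almost surely. Let $1<p<\infty$, and suppose
that $E\one_{A_n}|f(Z_n)|\le N\|f\|_p$ for all $n\ge n_0$ and all Borel
$f$. Then for every Borel $f\in L_p$
$$
E\one_A|f(Z)|\le N\|f\|_p,\qquad E\one_{A_n}|f(Z_n)-f(Z)|\to0.
$$
\end{lemma}

\begin{proof}
For continuous functions $g$ with compact support both assertions follow
by bounded convergence. The first extends to all $f$ by duality. Then
$\limsup_nE\one_{A_n}|f(Z_n)-f(Z)|\le2N\|f-g\|_p$ for every such $g$, and
the right side can be made arbitrarily small.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Tightness is given by Lemma \ref{lyap}. Since $\sigma$ is continuous in
$x$, the proof of Theorem \ref{cont} also gives all of (P) except the
convergence of the drift. We prove that convergence first, and then
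pathwise uniqueness for $\alpha=1$.

Fix $T$, $k\ge T$ and $p\in(d/\alpha,\infty)$. Let $\pi$ be the
nearest-point projection onto the convex set $\bar D_k$, so that
$|\pi x-\pi y|\le|x-y|$. For $t\le k$ put
$$
b^k(t,x)=b(t,x)\one_{D_k}(x),\qquad\sigma^k(t,x)=\sigma(t,\pi x).
$$
By continuity, the bounds on $\sigma$ in (i), (iv), (v) hold on $\bar D_k$.
Hence they hold for $\sigma^k$ on all of $\bR^d$. Let $x_n^k$ be Euler's
approximation for $b^k,\sigma^k$. It coincides with $x_n$ until $x_n$
leaves $D_k$.

Pass to the deterministic time $\Lambda(t)=\int_0^tM_k$, in which
$\int_0^tM_k^{1/2}\,dw$ is a Wiener process. Then $x_n^k$ becomes Euler's
approximation for the partition $\Lambda(t_i^n)$ and the coefficients
\begin{equation}\label{norm}
b^k/M_k,\qquad\sigma^k/M_k^{1/2}.
\end{equation}
The first is bounded by $1$, and the second satisfies \eqref{ell} with
$\varepsilon=\varepsilon_k$, $K=1$. By Corollary \ref{bdd},
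\begin{equation}\label{loc}
E|f(x_n^k(s))|\le N(\Lambda(s)\wedge1)^{-d/(2p)}\|f\|_p,\qquad0<s\le T,
\end{equation}
with $N$ independent of $n$.

Now let $\tilde x_n\to\tilde x$ as in (P). Let $A$ be the event that
$\tilde x$ stays in $D_k$ on $[0,T]$, and $A_n$ the event that both
$\tilde x$ and $\tilde x_n$ do. Since $D_k$ is open,
$\one_{A_n}\to\one_A$ almost surely. Fix $t\in(0,T]$. For large $n$ we
have $\kappa_n(t)\ge t/2$, and by \eqref{loc}
$$
E\one_{A_n}|f(\tilde y_n(t))|\le E|f(x_n^k(\kappa_n(t)))|
\le N(\Lambda(t/2)\wedge1)^{-d/(2p)}\|f\|_p.
$$
Lemma \ref{lim}, with $f=b^k(t,\cdot)$, shows that
$$
E\one_{A_n}|b(t,\tilde y_n(t))-b(t,\tilde x(t))|\to0.
$$
These expectations are at most $2M_k(t)$, so their integrals over $[0,T]$
tend to zero too. Finally, $P(A_n)\to P(A)$, and $P(A)\to1$ as
$k\to\infty$ by Lemma \ref{lyap}. This proves (P), and
Proposition \ref{scheme} gives the theorem whenever pathwise uniqueness
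holds.

Let $\alpha=1$, and take two solutions of \eqref{sde} with the same data.
Let $\tau^k$ be the minimum of $k$ and their exit times from $D_k$. Up to
$\tau^k$ both solve the equation with coefficients $b^k,\sigma^k$. By the
time change leading to \eqref{norm}, Veretennikov's theorem applies to
that equation, from every starting time and point. Its strong solution can
be taken to be a Borel function of the starting time, the starting point
and the Wiener path (\cite{Ka}, applied to the time-space process). So we
can restart it at $\tau^k$ and continue both processes to solutions of it
on $[0,k]$. These coincide, and hence the original solutions coincide up
to $\tau^k$. Since $\tau^k\to\infty$, pathwise uniqueness holds. \qed

\section{Proof of Theorem \ref{tamed}}\label{s6}

Fix $T$ and the corresponding constants in Assumption \ref{ass}. Write
$$
d_n=d_n(T),\quad\beta_n(t)=b_n(t,y_n(t)),\quad
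\nu=\frac d{2p},\quad\mu=\frac12-\frac1q.
$$
Then $\mu>\nu$ and $\|b_n\|_{\infty,q,T}\le Nd_n^{-\mu}$. We consider only
$n$ so large that $2d_n<T$ and $\|b_n\|_{p,q,T}\le\|b\|_{p,q,T}+1$. The
constants $N$ do not depend on $n$. Note that $\kappa_n(r)\ge r/2$ for
$r\in[2d_n,T]$.

\smallskip
\emph{Step 1: the density estimate.} Let $\Gamma_n$ be the least constant
such that
$$
E|f(x_n(t))|\le\Gamma_nt^{-\nu}\|f\|_p
$$
for all Borel $f$ and all partition points $t\in(0,T]$. It is finite,
because there are finitely many such points, and $x_n(t^n_{i+1})$ is
conditionally Gaussian given $\cF_{t_i^n}$, with covariance
$\ge\varepsilon(t^n_{i+1}-t^n_i)I$.

For $r\in[2d_n,T]$ we have
$E|\beta_n(r)|\le\Gamma_n(r/2)^{-\nu}\|b_n(r,\cdot)\|_p$. For $r<2d_n$ we
use $|\beta_n(r)|\le\|b_n(r,\cdot)\|_\infty$. If $t\le T$ and $u\le t/2$,
H\"older's inequality then gives
\begin{align*}
E\int_{t-u}^t|\beta_n(r)|\,dr
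&\le u^{1-1/q}\big(\Gamma_n(t/4)^{-\nu}\|b_n\|_{p,q,T}
+\one_{t<4d_n}\|b_n\|_{\infty,q,T}\big)\\
&\le N(1+\Gamma_n)t^{-\mu}u^{1/2+\mu}.
\end{align*}
This is \eqref{drift} with $B=N(1+\Gamma_n)t^{-\mu}$. Theorem \ref{dens}
with $h=\theta t$, where $0<\theta\le\min(1/2,1/T)$, yields
$$
\Gamma_n\le N\theta^{-\nu}+N\theta^{\mu-\nu}(1+\Gamma_n),
$$
with $N$ independent of $\theta$. Choosing $\theta$ so that
$N\theta^{\mu-\nu}\le1/2$, we see that the $\Gamma_n$ are bounded. Thus
\begin{equation}\label{y}
E|f(y_n(t))|\le Nt^{-\nu}\|f\|_p,\qquad2d_n\le t\le T.
\end{equation}
Since $\nu<1-1/q$, H\"older's inequality and Assumption \ref{ass}(3) give
\begin{equation}\label{occ}
E\int_{2d_n}^T|g(t,y_n(t))|\,dt\le N\|g\|_{p,q,T},\qquad
E\int_0^{2d_n}|\beta_n(t)|\,dt\le Nd_n^{1/2}
\end{equation}
for all Borel $g$.

\smallskip
\emph{Step 2: tightness.} Let $b^{(R)}=b\one_{|b|\le R}$. For fixed $R$ the
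processes
$$
\xi+\int_0^tb^{(R)}(s,y_n(s))\,ds+\int_0^t\sigma(s,y_n(s))\,dw(s)
$$
have bounded integrands and are therefore tight in $C([0,T])$. By
\eqref{occ}, the upper limit as $n\to\infty$ of their expected uniform
distance from $x_n$ is at most $N\|b-b^{(R)}\|_{p,q,T}$. This tends to
zero as $R\to\infty$, so $\{x_n\}$ is tight.

\smallskip
\emph{Step 3: property {\rm(P)}.} The integral involving $\sigma$ tends to
zero by bounded convergence. By \eqref{y} and Lemma \ref{lim}, with $A_n$
and $A$ the whole space, for almost every $t\in(0,T]$
$$
E|b(t,\tilde x(t))|\le Nt^{-\nu}\|b(t,\cdot)\|_p,\qquad
e_n(t):=E|b(t,\tilde y_n(t))-b(t,\tilde x(t))|\to0.
$$
The function $t^{-\nu}\|b(t,\cdot)\|_p$ is integrable on $(0,T)$, and a
constant multiple of it dominates $e_n(t)$ for $t\ge2d_n$. By \eqref{occ},
\begin{multline*}
E\int_0^T|b_n(t,\tilde y_n(t))-b(t,\tilde x(t))|\,dt
\le Nd_n^{1/2}+N\int_0^{2d_n}t^{-\nu}\|b(t,\cdot)\|_p\,dt\\
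+N\|b_n-b\|_{p,q,T}+\int_{2d_n}^Te_n(t)\,dt,
\end{multline*}
and all four terms tend to zero. Thus (P) holds, and
Proposition \ref{scheme} completes the proof. \qed

\end{document}
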